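# Time-Consistent Aggregation of Recursive Time Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all continuous, Paretian and stationary ways of aggregating arbitrary continuous stationary time preferences. Either one individual dictates, or the social preference is a weighted sum of Uzawa utilities with a common discount function. If stationarity is weakened to history-independent time consistency, the discount functions need only be proportional, and the weights change geometrically. This second description holds from some date on in general, and from the outset when preferences are monotone. We assume no additive separability, differentiability, convexity or risk. Both utilitarianism and the functional form of the individual utilities are conclusions.

## 1. Introduction

A long-term public policy is chosen for people who disagree about how the future compares with the present. A decision maker (DM) should respect their unanimous rankings, and she should be willing to carry out tomorrow the plan she adopts today. These demands conflict. Jackson and Yariv (2015) show that if individuals with smooth additive utilities discount a common stream at different exponential rates, a Paretian and stationary DM is a dictator. Zuber (2011) obtains a related impossibility for private streams.

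Much subsequent work gives up stationarity. Chambers and Echenique (2018) and Ma (2026) characterize rules that aggregate exponential discounters, and Ma asks how far that assumption on individuals can be relaxed. Exponential discounting is a small part of the class of stationary preferences introduced by Koopmans (1960). Which societies of such individuals admit a consistent Paretian DM? Which rules can she use?

We answer both questions. An outcome in a period may specify public goods, private allocations, or both. We assume only that each individual's preference over streams is continuous, nontrivial and stationary.

The answers single out the utilities of Uzawa (1968), which satisfy
$$U(x_0,x_1,\ldots)=u(x_0)+\beta(x_0)\,U(x_1,x_2,\ldots).$$
A continuous, Paretian and stationary DM either copies one individual or adds up Uzawa utilities that share the function $\beta$ (Theorem 3.1). Under minimal agreement, she can therefore respond to everyone only if all preferences coincide or all are of this form (Corollary 3.1).

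Millner and Heal (2018) stress that time consistency is weaker than stationarity. We determine what the weakening gains. The discount functions may now differ by constant factors, which the DM absorbs into her weights (Theorems 4.1 and 4.2). Aggregation remains linear. In particular, none of Ma's inequality-averse rules can be followed consistently unless the DM conditions on the past.

The proof has two parts. The first is topological. With a common stream and merely continuous preferences, it is not evident that the individuals' utilities can be varied independently. We show that there is a group whose utilities fill an open set and determine everyone else's. In the second part, we observe that replacing one history by another of equal length gives a local symmetry of the DM's indifference map on this open set. From these symmetries we build a locally compact group. The solution of Hilbert's fifth problem makes it a Lie group, and this produces the utility scales on which everything is affine.

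*Related Literature.*—The closest results are the following three. Jackson and Yariv (2015) assume additive individual utilities. Zuber (2011) derives additivity and linear aggregation when each individual has a separate stream, so that utilities vary independently by construction. Millner and Heal (2018) study time consistency within the class of weighted utilitarian rules. We make none of these three assumptions, although we do require the DM to be continuous and the individuals to be stationary.

Our conclusions resemble Harsanyi's (1955) aggregation theorem and Epstein's (1983) characterization of Uzawa utility. Both rest on expected utility, as does Pitis's (2023) study of aggregating different discount functions. Bommier and Zuber (2012) show that time consistency restricts inequality aversion under risk. Other work avoids the impossibility by changing the Pareto condition (Feng and Ke, 2018; Hayashi and Lombardi, 2021), allowing history dependence (Hayashi, 2016), or passing to time lotteries (Mu et al., 2024). The idea that a sufficiently homogeneous ordered structure carries an affine scale comes from measurement theory (Narens, 1981; Alper, 1987).

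Section 2 sets out the model. Sections 3 and 4 treat stationarity and time consistency. Section 5 gives applications, and Section 6 discusses the assumptions. The main proofs are in the Appendix.

## 2. The Setup

Dates are $t\in\mathbb T=\{0,1,\ldots\}$. The set $C$ of outcomes is a compact, path-connected metric space. The set of streams is $X=C^{\mathbb T}$, with the product topology. A *history* is a finite sequence $w\in C^k$, of length $|w|=k$. We write $wx$ for $w$ followed by $x$.

A *preference* is a weak order $\succeq$ on $X$ with $x\succ y$ for some $x,y$. It is *continuous* if its upper and lower contour sets are closed. It is *stationary* if $x\succeq y\Leftrightarrow cx\succeq cy$ for all $c\in C$ and $x,y\in X$.

Each individual $i\in\mathcal N=\{1,\ldots,N\}$ has a continuous stationary preference $\succeq_i$. It has a continuous representation $U_i$ (Debreu, 1954), whose range $I_i$ is a nondegenerate compact interval. By stationarity,
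$$U_i(cx)=F_i^c(U_i(x)),\tag{2.1}$$
where $F_i^c:I_i\to I_i$ is strictly increasing. Compactness makes $F_i^c(r)$ jointly continuous in $(c,r)$.

A preference is *Uzawa* if it is represented by
$$U(x)=\sum_{t\in\mathbb T}\Big(\prod_{s<t}\beta(x_s)\Big)u(x_t),\tag{2.2}$$
with $u:C\to\mathbb R$ and $\beta:C\to(0,1)$ continuous. We call $\beta$ the *discount function*. It is unique, and $U$ is unique up to a positive affine transformation (Lemma A.7). In the statements below, $U_i$ denotes a representation (2.2) whenever $i$ is Uzawa.

Stationary preferences need not be Uzawa. For instance, take $C=[0,1]^2$ and
$$F^{(a,b)}(r)=\frac{a+r}{2}+\frac{b\,r(1-r)}{4}.$$
These contractions define a utility with range $[0,1]$. The distinct maps $F^{(0,0)}$ and $F^{(0,1)}$ agree at two points, so no change of scale makes both affine.

## 3. Stationarity and Aggregation Results

### 3.1 Axioms

Let $\succeq$ be the DM's preference.

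**Axiom 3.1 (Pareto).** (a) If $x\succeq_i y$ for every $i$, then $x\succeq y$. (b) If moreover $x\succ_i y$ for some $i$, then $x\succ y$.

**Axiom 3.2 (Continuity).** $\succeq$ is continuous.

**Axiom 3.3 (Stationarity).** $\succeq$ is stationary.

The last two axioms hold the DM to the same standard as the individuals.

### 3.2 Results

**Theorem 3.1.** *Statements (i) and (ii) are equivalent.*

*(i) $\succeq$ satisfies Axioms 3.1(a), 3.2 and 3.3.*

*(ii) Either $\succeq$ equals $\succeq_i$ for some $i$, or there are a set $E$ of Uzawa individuals with the same discount function and weights $\mu_i>0$ such that $\succeq$ is represented by*
$$\sum_{i\in E}\mu_iU_i.\tag{3.1}$$

Thus a preference that is not Uzawa can be copied, but it cannot enter a compromise. Individuals who do enter a compromise may have unrelated functions $u_i$, but they must agree on how each outcome discounts what follows it. An example is a society in which $\beta(c)$ is a commonly accepted probability of surviving a period with outcome $c$.

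Say that there is *minimal agreement* if some $x,y$ satisfy $x\succ_i y$ for every $i$.

**Corollary 3.1.** *Assume minimal agreement. A preference satisfying Axioms 3.1–3.3 exists if and only if all individuals have the same preference, or all are Uzawa with the same discount function. In the latter case these preferences are exactly those represented by (3.1) with $E=\mathcal N$.*

We can also describe when utilities vary independently. Put two Uzawa individuals in the same *class* if their discount functions are equal. Put two other individuals in the same class if their preferences are equal or reverse to each other.

**Proposition 3.1.** *If no two individuals are in the same class, then $\{(U_1(x),\ldots,U_N(x)):x\in X\}$ has nonempty interior in $\mathbb R^N$.*

## 4. Time Consistency and Aggregation Results

We now let the DM's ranking of continuations depend on the date, but not on past outcomes.

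**Axiom 4.1 (History-independent time consistency).** If $|w|=|w'|$, then $wx\succeq wy\Leftrightarrow w'x\succeq w'y$ for all $x,y$.

Under this axiom, define $x\succeq^t y$ to mean $wx\succeq wy$ for $|w|=t$. Then $\succeq^0$ is $\succeq$, and
$$cx\succeq^t cy\iff x\succeq^{t+1}y.$$
Conversely, any sequence of orders with this property gives Axiom 4.1. Stationarity is the case in which all the $\succeq^t$ coincide.

Call the economy *monotone* if $C$ is a compact box in $\mathbb R^d$ and $x\ge y$ implies $x\succeq_i y$ for every $i$. This covers the usual models of common and of private consumption.

**Theorem 4.1.** *In a monotone economy, statements (i) and (ii) are equivalent.*

*(i) $\succeq$ satisfies Axioms 3.1(a), 3.2 and 4.1.*

*(ii) Either $\succeq$ equals $\succeq_i$ for some $i$, or $\succeq$ is represented by $\sum_{i\in E}\mu_iU_i$, where $\mu_i>0$ and the members of $E$ are Uzawa with proportional discount functions. That is, $\beta_i=\delta_i\beta$ for one function $\beta$ and constants $\delta_i>0$.*

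*In the second case, $\succeq^t$ is represented by*
$$L_t=\sum_{i\in E}\mu_i\delta_i^{\,t}U_i.\tag{4.1}$$

Without monotonicity, finitely many initial dates may be exceptional.

**Theorem 4.2.** *In any economy, let $\succeq$ satisfy Axioms 3.1(a), 3.2 and 4.1. There is a date $\tau$ such that either $\succeq^t$ equals one fixed $\succeq_i$ for all $t\ge\tau$, or $\succeq^t$ is represented by (4.1) for all $t\ge\tau$, with $E,\mu_i,\delta_i$ as in Theorem 4.1.*

**Corollary 4.1.** *Assume minimal agreement. A preference satisfying Axioms 3.1, 3.2 and 4.1 exists if and only if all individuals have the same preference, or all are Uzawa with proportional discount functions.*

**Remark.** One cannot always take $\tau=0$. Let $C=[-1,1]$, and let two individuals have discount factor $1/10$, with $u_1(c)=2c-c^2/2$ and $u_2(c)=-2c-c^2/2$. Put $L=U_1+U_2$. Define $V=L+\min\{L+1/2,0\}$ when $x_0>0$, and $V=L$ otherwise.

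Since $L(x)<-1/2$ forces $|x_0|>0.6$, the function $V$ is continuous. It is Paretian because $U_2(x)<0<U_2(y)$ whenever $x_0>0.6$ and $y_0<-0.6$. From date 1 on it ranks continuations by $L$, so a weighted sum representing it would need equal weights. Yet $V$ distinguishes the constant streams $1$ and $-1$, and $L$ does not.

## 5. Application

*Exponential discounters.* Let $U_i(x)=\sum_t\delta_i^tu_i(x_t)$, with distinct $\delta_i$ and continuous nonconstant $u_i$. Theorem 3.1 gives the dictatorship conclusion of Jackson and Yariv (2015) for a continuous DM, without smoothness. In a monotone economy, Theorem 4.1 shows that the utilitarian rules with changing weights studied by Millner and Heal (2018) exhaust the continuous Paretian rules satisfying Axiom 4.1.

*Private consumption.* Let $C=C_1\times\cdots\times C_N$, with individual $i$ caring only about the $i$th component. Then $\beta_i$ depends only on $c_i$, so two discount functions can be proportional only if both are constant. This recovers Zuber's additivity conclusion for stationary individuals. It also shows that the conclusion depends on consumption being private.

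*Inequality aversion.* The preferences axiomatized by Ma (2026) are Paretian for exponential discounters of bounded utility streams. Each ranks some mixture of two indifferent streams strictly above both. Restrict such a preference to a set $[-M,M]^{\mathbb T}$ containing these streams. It is a continuous function of the discounted utilities, so it is continuous in our sense. Under Axiom 4.1, Theorem 4.1 would give it a linear representation, which is impossible. Hence every one of these rules violates Axiom 4.1.

*Voting.* Under the hypothesis of Proposition 3.1, every profile of rankings of finitely many alternatives is realized by some streams. For $N\ge3$ there is therefore a cycle of $N$ streams, each defeating the next by $N-1$ votes to one. This extends the intransitivity of majority voting found by Jackson and Yariv (2015) to recursive preferences.

## 6. Conclusion

Among all continuous stationary preferences, a consistent compromise is available only to Uzawa individuals. Their discount functions must be equal if the DM is stationary, and proportional if she is only time consistent. Apart from the initial dates in Theorem 4.2, the compromise is utilitarian.

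We have assumed finitely many individuals, each of them stationary. Continuity in the product topology also excludes lexicographic criteria and criteria that depend only on the infinitely distant future. Our proofs do not cover societies outside these assumptions.

## Appendix A. Proofs

### A.1 Notation

For $S\subseteq\mathcal N$, let $U_S=(U_i)_{i\in S}$, $K_S=U_S(X)$ and $I_S=\prod_{i\in S}I_i$. Let $J_S$ be the interior of $I_S$. If $S=\emptyset$, these sets are a single point. We use the maximum norm, and $e_i$ is the $i$th unit vector.

A *product map* is a map on a box whose $i$th component is a continuous, strictly increasing function of the $i$th coordinate alone. For $w=(c_0,\ldots,c_{k-1})$, put $F_i^w=F_i^{c_0}\circ\cdots\circ F_i^{c_{k-1}}$. These form a product map $F^w$ on $I_S$, with $U_S(wx)=F^w(U_S(x))$. We use four elementary facts.

**(F1)** A neighborhood of $x$ contains $wX$ for every long enough initial segment $w$ of $x$. By uniform continuity, the diameter of $F^w(I_S)$ tends to zero uniformly as $|w|\to\infty$.

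**(F2)** Some history $w^*$ satisfies $F^{w^*}(I_S)\subset J_S$. Indeed, by (F1) and stationarity no $U_i$ is constant on a nonempty open set. So the sets where some $U_i$ is extremal are closed and nowhere dense. Apply (F1) at a stream outside them.

**(F3)** $F^w$ maps $J_S$ homeomorphically onto an open subset of $J_S$. Let $(w,p)$ range over a compact subset of $C^k\times J_S$. For $b$ uniformly close to $F^w(p)$, the point $(F^w)^{-1}(b)$ exists in $J_S$, depends continuously on $(w,b)$, and is uniformly close to $p$. This follows from strict monotonicity and compactness.

**(F4)** Let $\sigma$ be a continuous, strictly increasing self-map of a compact interval, all of whose orbits converge to one interior point. In a suitable increasing continuous coordinate, $\sigma(r)=r/2$. To construct it, map the intervals between the endpoints and their images onto $[-1,-1/2]$ and $[1/2,1]$, and extend by iteration.

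### A.2 The utility possibility set

Call $S$ *free* if, for every compact box $Q\subset J_S$ and every $\varepsilon>0$, there are $k$ and continuous maps $v:Q\to C^k$ and $\pi:Q\to J_S$ such that
$$\|\pi(q)-q\|<\varepsilon\quad\text{and}\quad F^{v(q)}(\pi(q))\text{ is independent of }q.$$
In words, changes in continuation utilities can be offset, up to a small error, by continuous changes in the history. The empty set is free.

**Lemma A.1.** *If $S$ is free, there are $m$ and a nonempty open set $\Omega\subset J_S$ with the following property:*
$$\text{for all }p\in I_S,\ b\in\Omega,\ k\ge m,\text{ some }w\in C^k\text{ satisfies }F^w(p)=b.\tag{R}$$
*In particular, $\Omega\subset K_S$.*

*Proof.* Let $P=F^{w^*}(I_S)$. Choose $\varepsilon$ and a compact box $Q\subset J_S$ containing the $2\varepsilon$-neighborhood of $P$. Take $v,\pi$ as in the definition, with constant value $a\in J_S$.

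Let $p\in P$. On the upper $i$th face of $Q$ we have $\pi_i(q)>p_i$, so $F_i^{v(q)}(p_i)<a_i$. On the lower face the reverse inequality holds. By compactness these inequalities have a uniform margin.

The Poincaré–Miranda theorem says that a continuous map from a box in $\mathbb R^n$ to $\mathbb R^n$ has a zero if each component has opposite signs on the corresponding opposite faces. Hence $q\mapsto F^{v(q)}(p)$ covers a neighborhood $\Omega$ of $a$ that is independent of $p$. The histories $v(q)w^*$ give (R) for one length. Appending arbitrary outcomes on the right gives all greater lengths. ∎

**Lemma A.2.** *Let $S$ be free and $j\notin S$. Either $U_j$ is a function of $U_S$, or $S\cup\{j\}$ is free.*

*Proof.* Suppose $U_j$ is not a function of $U_S$. Write $w\lhd w'$ if $\max F_j^w(I_j)<\min F_j^{w'}(I_j)$.

*Step 1. For each $a\in I_S$ there are histories $z_0\lhd z_1$ of equal length with $F^{z_0}(a)=F^{z_1}(a)$.*

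Let $Z\subset K_S$ be the set of values of $U_S$ at which $U_j$ takes more than one value. It is nonempty, and $F^w(Z)\subset Z$ for all $w$. By (R), $\Omega\subset Z$. Also, $Z$ is the union over rationals $r<r'$ of the compact sets
$$U_S(\{U_j\le r\})\cap U_S(\{U_j\ge r'\}).$$
By Baire's theorem, one of these contains a nonempty open set $O$.

Let $O_-$ be the union of the open sets $F^w(\Omega)$ over those $w$ for which $F_j^w(I_j)$ lies strictly below $(r+r')/2$. Define $O_+$ likewise with "above". By (F1), both are dense in $O$, so they intersect. Thus there are $w\lhd w'$ and $b,b'\in\Omega$ with $F^w(b)=F^{w'}(b')$. By (R), choose $u,u'$ with $F^u(a)=b$, $F^{u'}(a)=b'$ and $|wu|=|w'u'|$. Take $z_0=wu$ and $z_1=w'u'$.

For the next steps, call a continuous path $(y,\alpha,\zeta)$ in $C^k\times J_S\times J_j$ *balanced* if $F^{y(r)}(\alpha(r),\zeta(r))$ is constant.

*Step 2. Given $a\in J_S$, $s<s'$ in $J_j$, and $\eta>0$, there is a balanced path with $\|\alpha-a\|<\eta$ along which $\zeta$ runs from $s$ to $s'$ within $[s,s']$.*

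Join $z_0$ to $z_1$ by a path $z(r)$, $r\in[0,1]$. Then $\gamma(r)=F^{z(r)}(a)$ is a loop in $J_S$. Apply freeness to a box containing this loop, and put
$$y(r)=v(\gamma(r))\,z(r),\qquad \alpha(r)=(F^{z(r)})^{-1}\big(\pi(\gamma(r))\big).$$
For small $\varepsilon$, (F3) shows that $\alpha$ is defined and within $\eta$ of $a$. By construction, $F^{y(r)}(\alpha(r))$ is constant.

Since $\gamma(0)=\gamma(1)$, we have $y(0)\lhd y(1)$. Choose $d$ strictly between the intervals $F_j^{y(0)}(I_j)$ and $F_j^{y(1)}(I_j)$. Let $r_1$ be the first $r$ with $F_j^{y(r)}(s)=d$. Let $r_0$ be the last $r<r_1$ with $F_j^{y(r)}(s')=d$. On $[r_0,r_1]$, the function $\zeta(r)=(F_j^{y(r)})^{-1}(d)$ runs from $s'$ to $s$ within $[s,s']$. Reverse the path.

*Step 3. Given $a\in J_S$, $s_0<\cdots<s_k$ in $J_j$, and $\eta>0$, there is a balanced path on $[s_0,s_k]$ with $\|\alpha-a\|<\eta$ such that $\zeta$ fixes each $s_h$ and maps each $[s_{h-1},s_h]$ into itself.*

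Step 2 is the case $k=1$. Suppose $(y,\alpha,\zeta)$ has been built on $[s_0,s_{k-1}]$, with constant value $(a',d)$. Put $\bar y=y(s_{k-1})$, so that $d=F_j^{\bar y}(s_{k-1})$. Apply Step 2 to $a'$, the levels $d<F_j^{\bar y}(s_k)$, and a tolerance $\eta'$. This gives a balanced path $(y',\alpha',\zeta')$, which we parametrize by $[s_{k-1},s_k]$.

Extend both paths to $[s_0,s_k]$ by constants. Take the history $y'(r)y(r)$ and the point
$$(F^{y(r)})^{-1}\big(\alpha'(r),\zeta'(r)\big).$$
For small $\eta'$, its $S$-component exists and is as close to $\alpha(r)$ as we wish, by (F3). Its $j$-component is $\zeta(r)$ up to $s_{k-1}$, and $(F_j^{\bar y})^{-1}(\zeta'(r))$ afterwards. This path is balanced and has the required properties.

*Step 4. $S\cup\{j\}$ is free.*

Fix a compact box $Q\times Q_j\subset J_S\times J_j$ and $\varepsilon>0$. Take $v,\pi$ for $(Q,\varepsilon/2)$, with constant value $a$. The numbers $r(q,s)=F_j^{v(q)}(s)$, for $(q,s)\in Q\times Q_j$, lie in a compact interval in $J_j$. Apply Step 3 to $a$, a fine partition of that interval, and a small $\eta$. Writing $r=r(q,s)$, assign to $(q,s)$ the history $y(r)v(q)$ and the point
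$$(F^{v(q)})^{-1}\big(\alpha(r),\zeta(r)\big).$$
By (F3), this point is within $\varepsilon/2$ of $(F^{v(q)})^{-1}(a,r)=(\pi(q),s)$. Its image under $F^{y(r)v(q)}$ is constant. ∎

Fix a maximal free set $S^*$. By Lemma A.2, every $U_j$ is a function of $U_{S^*}$. By Lemma A.1 and projection, (R) holds for every subset of $S^*$.

**The base point.** Whenever $S$ satisfies (R), we make the following choices. Take an open box $B\subset\Omega$. By (F1), take a history $w_0$ of length $\ell\ge1$ such that $T=F^{w_0}$ maps $I_S$ into $B$. The boxes $T^k(I_S)$ shrink to a fixed point $o\in B$. Enlarge $m$ to a multiple of $\ell$. For each $b\in B$, choose $v_b\in C^m$ with $F^{v_b}(o)=b$.

### A.3 Auxiliary lemmas

**Lemma A.3.** *Let $\varphi$ be continuous and strictly increasing on an open interval $A\ni o$. Call an increasing affine map $g$ compatible if $\varphi\circ g=\tilde g\circ\varphi$ near $o$ for some increasing affine $\tilde g$. Suppose that every point of $A$ is $g(o)$ for a compatible $g$, and that some compatible map fixes $o$ and has slope $a<1$. Then $\varphi$ is affine near $o$.*

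*Proof.* By Lebesgue's theorem, $\varphi$ is differentiable somewhere. Compatibility makes it differentiable at $o$, and then everywhere. Likewise, $\varphi'(o)=0$ would force $\varphi'\equiv0$, so $\varphi'(o)>0$.

Normalize $o=\varphi(o)=0$. Near $0$ we have $\varphi(ar)=\tilde a\varphi(r)$ for some $\tilde a$. Differentiating gives $\tilde a=a$. Hence $\varphi(r)=a^{-k}\varphi(a^kr)\to\varphi'(0)r$. ∎

A map $g$ *preserves the order of* $W$ if $W(gp)\ge W(gq)\Leftrightarrow W(p)\ge W(q)$ throughout its domain.

**Lemma A.4.** *Let $W$ be continuous and strictly increasing in each variable on an open box in $\mathbb R^n$, $n\ge2$. Suppose any point can be sent to any other by an affine product map that locally preserves the order of $W$. Then, for $i<n$, the level curve through $p$ in the $(p_i,p_n)$-plane has a slope $-\rho_i(p)<0$. If such a map $g$ has slopes $a_1,\ldots,a_n$, then*
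$$\rho_i(gp)=\rho_i(p)\,a_n/a_i.\tag{A.1}$$
*If every $\rho_i$ is constant, then $W$ locally has the same order as $p_n+\sum_{i<n}\rho_ip_i$.*

*Proof.* A level curve is locally the graph of a continuous, strictly decreasing function, so it is differentiable somewhere. The given maps transport differentiability to every point and yield (A.1). If $\rho_i$ vanished at one point it would vanish everywhere, contradicting strict monotonicity.

If the $\rho_i$ are constant, then $W$ is constant along the directions $e_i-\rho_ie_n$. It is strictly increasing along $e_n$, which gives the last claim. ∎

Let $\mathcal H$ be the group of increasing homeomorphisms of $\mathbb R$, with locally uniform convergence. It is a separable metrizable topological group. We use two classical theorems.

* **Gleason–Yamabe** (see Tao, 2014). A locally compact Hausdorff group is a Lie group if some neighborhood of the identity contains no nontrivial subgroup.
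* **Lie** (see Ghys, 2001, §4.1). If a connected Lie group acts continuously and transitively on $\mathbb R$, its image in $\mathcal H$ is conjugate to one of three groups: the translations, the increasing affine maps, or the universal cover of $\mathrm{PSL}_2(\mathbb R)$ acting on the universal cover of the projective line. The center of the third group is infinite cyclic and acts freely.

**Lemma A.5.** *Let $H\subset\mathcal H^n$ be a locally compact subgroup that is transitive on $\mathbb R^n$ and normalized by the halving map $p\mapsto p/2$. After an increasing change of coordinate on each axis, fixing $0$, the halving map and all elements of $H$ are affine.*

*Proof.* A compact subgroup of $\mathcal H$ is trivial: it fixes the maximum of each orbit, so each orbit is a point. A subgroup inside a compact neighborhood in $H$ has compact closure, and so is trivial. Thus $H$ is a Lie group.

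Its identity component $H^\circ$ is normal and has countable index. So $H^\circ$ has countably many orbits, which are $\sigma$-compact and are permuted transitively by $H$. By Baire's theorem they are open. Since $\mathbb R^n$ is connected, $H^\circ$ is transitive.

Apply Lie's theorem on each axis. In the third case, the center has a unique generator $z$ with $z(r)>r$. The halving map normalizes the group, so it commutes with $z$. It then fixes $z(0)\ne0$, which is impossible.

In the other two cases, the translations are the identity together with the elements without fixed points. Any $f\in\mathcal H$ normalizing the group therefore normalizes the translations. Then $f(r+a)-f(r)$ is independent of $r$, so $f$ is affine. This applies to the halving map and to the elements of $H$. ∎

For the next lemma, let $n\ge2$ and let $\hat W:\mathbb R^n\to\mathbb R$ be continuous, and strictly increasing and onto in each variable. Let
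$$\Sigma=\{(p_0,p_1,\ldots,p_n):p_0=\hat W(p_1,\ldots,p_n)\}.$$
Any $n$ coordinates of a point of $\Sigma$ can be prescribed. They determine the remaining one continuously, and strictly monotonically in each. Let $G=\{h\in\mathcal H^{n+1}:h(\Sigma)=\Sigma\}$.

**Lemma A.6.** *Let $h^k$ be product maps on $[-R_k,R_k]^{n+1}$, with $R_k\to\infty$, that send points of $\Sigma$ into $\Sigma$. Suppose that $h^k(0)$ is bounded and that $h_1^k(r_k)-h_1^k(0)\in[1/2,2]$ for some $r_k\in[1,2]$. Then a subsequence converges locally uniformly to an element of $G$.*

*Proof.* Parametrize the graph of $h_i^k$ by the sum of its two coordinates. Both coordinates are then nondecreasing and 1-Lipschitz. By Arzelà–Ascoli, along a subsequence the graphs converge to monotone curves $\Gamma_i\subset\mathbb R^2$, parametrized by all of $\mathbb R$. The hypothesis ensures that $\Gamma_1$ is neither a horizontal nor a vertical line. The curves have the following property.

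> (∗) If $p,q\in\Sigma$ and $(p_i,q_i)\in\Gamma_i$ for all indices but one, the same holds for the remaining index.

To see this, approximate the given pairs by points on the graphs of the $h^k_i$. Complete their first coordinates to a point of $\Sigma$, apply $h^k$, and pass to the limit.

Suppose $\Gamma_i$ contains a horizontal segment, with interior point $(p_i,q_i)$. Take any $l\ne i$ and any $(p_l,q_l)\in\Gamma_l$. Since there are at least three indices, (∗) lets us complete these to $p,q\in\Sigma$ with every pair on its curve. Now vary $p_i$ along the segment and adjust $p_l$ to stay in $\Sigma$, keeping everything else fixed. By (∗), $\Gamma_l$ is horizontal near $(p_l,q_l)$. That point was arbitrary, so $\Gamma_l$ is a horizontal line. Exchanging $i$ and $l$ shows that all the curves are horizontal lines, a contradiction. Vertical segments are excluded in the same way.

Hence each $\Gamma_i$ is the graph of an increasing homeomorphism $h_i$ from an open interval $A_i$ onto an open interval. By (∗), if $p\in\Sigma$ has $p_i\in A_i$ for all indices but one, this holds for all indices.

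Suppose $A_l$ has a finite endpoint $p_l$. Take distinct $i,j\ne l$. Choose all coordinates other than $j,l$ inside their intervals, and determine $p_j$ by $p\in\Sigma$. Move $p_l$ slightly into $A_l$, and adjust $p_i$ within $A_i$ to stay in $\Sigma$. This shows $p_j\in A_j$. The original point then gives $p_l\in A_l$, a contradiction.

So every domain is $\mathbb R$, and by symmetry so is every range. Thus $h\in G$, and convergence of the graphs gives locally uniform convergence. ∎

**Lemma A.7.** *Two representations (2.2) of one preference differ by a positive affine transformation and have the same discount function.*

*Proof.* Write them as $U$ and $\varphi\circ U$. A single preference is free, by Lemma A.2 with $S=\emptyset$, so it has a base point $o$. Every history acts affinely in both representations. Lemma A.3, applied with the maps $F^{v_b}$ and $T$, shows that $\varphi$ is affine near $o$.

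We have $\varphi\circ T^k=\tilde T^k\circ\varphi$ with $\tilde T$ affine, and the range of $T^k$ shrinks to $o$. So $\varphi$ is affine everywhere. Affine conjugation preserves the slope $\beta(c)$ of $F^c$. ∎

### A.4 The main step

**Proposition A.1.** *Let $\succeq$ satisfy Axioms 3.2 and 4.1, and suppose that $U_{S^*}(x)=U_{S^*}(y)$ implies $x\sim y$. Then every $\succeq^t$ is nontrivial, and at some date $\tau$ one of the following holds.*

*(a) $\succeq^\tau$ is $\succeq_i$ or its reverse, for some $i\in S^*$.*

*(b) $\succeq^\tau$ is represented by a linear combination, with nonzero coefficients, of Uzawa representations of the members of a set $S\subseteq S^*$. Their discount functions are proportional, and they are equal if $\succeq$ is stationary.*

*Proof.* **Step 1: Reduction.** Each $\succeq^t$ has a continuous representation $V_t$, which is a function of $U_{S^*}$.

Suppose $V_k$ were constant. Then $V_0$ would be constant on each $wX$ with $w\in C^k$. As a function of $U_{S^*}$, it would be constant on each open set $F^w(\Omega)$. Fix $\xi$ with $U_{S^*}(\xi)\in\Omega$. The function $w\mapsto V_0(w\xi)$ would be locally constant on the connected set $C^k$, and so $V_0$ would be constant. Hence every $\succeq^t$ is nontrivial.

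Choose a minimal $S\subseteq S^*$ such that some $V_t$ is a function of $U_S$. All later $V_t$ are then functions of $U_S$ too. Relabel that date as $0$, and write $S=\{1,\ldots,n\}$, where $n\ge1$. We have $V_t=W_t\circ U_S$, with $W_t$ continuous on $K_S$ by compactness. Moreover,
$$W_t(F^wp)\ge W_t(F^wq)\iff W_{t+|w|}(p)\ge W_{t+|w|}(q)\qquad(p,q\in K_S).\tag{A.2}$$
Choose a base point for $S$, and write $W=W_0$.

**Step 2: Symmetries.** A *symmetry* is a product map between open boxes contained in $K_S$ that preserves the order of every $W_t$. Restrictions, inverses and compositions of symmetries are symmetries. By (A.2),
$$g\text{ a symmetry},\ |w|=|w'|\quad\Longrightarrow\quad F^{w'}\circ g\circ(F^w)^{-1}\text{ is a symmetry}.\tag{A.3}$$
In particular, for $b\in B$, the map
$$g^b=F^{v_b}\circ(F^{v_o})^{-1}$$
is a symmetry on the fixed box $F^{v_o}(B)$, and it sends $o$ to $b$. Since $C^m$ is compact, the $g^b$ lie in a compact family of product maps. They are therefore equicontinuous, and their components send any fixed nondegenerate interval to intervals of length bounded away from zero.

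Suppose $W$ is not strictly monotone on some segment in $B$ parallel to axis $i$. It then has a weak local extremum in that direction, say a maximum. By the symmetries, every point of $B$ is such a maximum. A continuous function on an interval with a local maximum at every point is constant. So $W$ does not depend on $p_i$ in $B$. By (A.2) with $w=w_0$, the function $W_\ell$ does not depend on $p_i$ anywhere. This contradicts minimality.

Thus $W$ is strictly monotone in each variable on $B$, and the symmetries show that the direction does not depend on the point. Replacing some $U_i$ by $-U_i$, assume that $W$ is increasing. If $n=1$, then (A.2) with $w=w_0$ gives (a). From now on let $n\ge2$.

The next two steps establish the following claim.

> **(C)** There are increasing continuous coordinates on the axes near $o$, and a neighborhood $D$ of $o$, such that $T$ and every symmetry $g$ with $g(o)\in D$ are affine near $o$.

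**Step 3: Proof of (C) when every symmetry fixing $o$ is the identity near $o$.**

Two symmetries on a box in $B$ that agree at one point must coincide. Indeed, the set where they agree is closed, and conjugating by the $g^b$ shows that it is open.

By (F4), choose coordinates on $I_S$ with $o=0$ and $T(p)=p/2$. Let $D$ be an open cube centered at $0$, with closure in $B\cap F^{v_o}(B)$. By (A.3) and the uniqueness just proved, $g^{b/2}=T\circ g^b\circ T^{-1}$ on $D/2$ for $b\in D$. Consequently, for $a\in\mathbb R^n$, the maps
$$p\mapsto2^k g^{2^{-k}a}(2^{-k}p),\qquad p\in2^kD,$$
defined once $2^{-k}a\in D$, extend one another. They define a product map $h^a$ on $\mathbb R^n$ with $h^a(0)=a$. It is onto, because $g^b(D)$ contains a fixed neighborhood of $0$ for all $b$ near $0$.

For large $k$, the composition $g^{2^{-k}a}\circ g^{2^{-k}a'}$ is a symmetry on a cube about $0$ that is independent of $k$. It sends $0$ to $2^{-k}h^a(a')$. Uniqueness gives
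$$h^a\circ h^{a'}=h^{h^a(a')}.$$
Also $h^0$ is the identity. Hence $H=\{h^a:a\in\mathbb R^n\}$ is a transitive group. It is normalized by halving, which conjugates $h^a$ to $h^{a/2}$.

The map $b\mapsto g^b|_D$ is continuous. Indeed, if $b_k\to b$, any limit point of $v_{b_k}$ gives a symmetry sending $0$ to $b$, and this must be $g^b$. So $a\mapsto h^a$ is continuous, with continuous inverse $h\mapsto h(0)$. Thus $H$ is locally compact.

Lemma A.5 now makes $T$ and all the $h^a$ affine. A symmetry sending $0$ to $b\in D$ agrees with $h^b$ near $0$. This proves (C).

**Step 4: Proof of (C) when some symmetry $f$ fixes $o$ and is not the identity on any neighborhood of $o$.**

Normalize $W(o)=0$. Choose coordinates near $o$ so that $o=0$ and $W(re_i)=r$. If $g$ is a symmetry defined near $0$ with values near $0$, then
$$W(gp)=g_0(W(p)),\qquad\text{where }g_0(r)=W(g(re_1)).$$
Taking $g=f$ and $p=re_i$ shows that all components of $f$ equal $\sigma:=f_0$ near $0$.

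*We first show that $\sigma$ or its inverse is a contraction.* Write $r*s=W(r,s,0,\ldots,0)$. Then $\sigma(r*s)=\sigma(r)*\sigma(s)$. Each small $r\neq0$ has a unique small $\bar r$ with $r*\bar r=0$. The map $r\mapsto\bar r$ is decreasing, reverses signs, and commutes with $\sigma$.

If fixed points of $\sigma$ accumulated at $0$, they would therefore do so from both sides. Every small fixed point $r$ would then be approached from both sides by fixed points $r*s$. The closed set of fixed points would have no gaps near $0$, contrary to the choice of $f$. So $0$ is an isolated fixed point. Inverting $f$ if necessary, we have $\sigma(r)<r$ for small $r>0$. Using $r\mapsto\bar r$, we get $\sigma(r)>r$ for small $r<0$.

*We next pass to a global function.* Apply (F4) to all the axes and to the values of $W$. Near $0$ we then have $f(p)=p/2$ and $W(p/2)=W(p)/2$. Define $\hat W(p)=2^kW(2^{-k}p)$ for large $k$. This function agrees with $W$ near $0$, and is continuous and strictly increasing on $\mathbb R^n$. It is onto in each variable, since
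$$\hat W(p\pm2^ke_i)=2^k\hat W(2^{-k}p\pm e_i)\to\pm\infty.$$
Let $\Sigma$ and $G$ be as in Lemma A.6. By that lemma, the conditions $\|h(0)\|\le1$ and $h_1(1)-h_1(0)\in[1/2,2]$ define a compact neighborhood of the identity in $G$.

*The group $G$ is transitive on $\Sigma$.* Fix $a\in\mathbb R^n$. Let $\gamma^k$ be $g^{2^{-k}a}$, together with its component acting on values. By equicontinuity, for large $k$ these maps are defined on a fixed cube about $0$ and send its points in $\Sigma$ into $\Sigma$. By the lower bound in Step 2, there are positive $\theta_k\to0$ with
$$\gamma_1^k(\theta_k)-\gamma_1^k(0)=2^{-k}.$$
Choose integers $l_k\to\infty$ with $r_k=2^{l_k}\theta_k\in[1,2]$. The maps $h^k(p)=2^k\gamma^k(2^{-l_k}p)$ satisfy the hypotheses of Lemma A.6. A limit belongs to $G$ and sends $0$ to $(\hat W(a),a)$.

*We now linearize.* The component $h_0$ of $h\in G$ is determined continuously by the others. Dropping it gives a locally compact transitive group $H\subset\mathcal H^n$ that contains halving and preserves the order of $\hat W$. Pass to the coordinates of Lemma A.5, and apply Lemma A.4.

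The former halving map is now linear. By (A.1) at $0$, its slopes are equal, so it is a homothety of ratio less than one. Conjugating it, we find in $H$ homotheties of this ratio about every point. Their quotients give all translations. By (A.1), the $\rho_i$ are constant. So near $0$, $W$ has the order of $\sum_i\rho_ip_i$, where $\rho_n=1$.

Let $g$ be a symmetry between boxes in this neighborhood. For $i\ne j$ and small $r$,
$$\rho_i\big[g_i(p_i+r/\rho_i)-g_i(p_i)\big]=\rho_j\big[g_j(p_j+r/\rho_j)-g_j(p_j)\big].$$
The increments of $g_i$ are thus locally independent of $p_i$, and so $g$ is affine.

Finally, let $g$ be $f$, or $g^b$ with $b$ near $o$. Both $g$ and $T\circ g\circ T^{-1}$ are symmetries of this kind near $o$, and
$$T\circ g=(T\circ g\circ T^{-1})\circ T.$$
Lemma A.3, applied to each $T_i$, shows that $T$ is affine near $o$. This proves (C).

**Step 5: The members of $S$ are Uzawa.**

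Let $\psi_i$ be the coordinates in (C), with $\psi_i(o_i)=0$, and let $a_i\in(0,1)$ be the slope of $T_i$. Extend $\psi_i$ to $I_i$ by $\psi_i(r)=a_i^{-k}\psi_i(T_i^kr)$ for large $k$. Replace $U_i$ by $\psi_i\circ U_i$. Now $T$ is linear on all of $I_S$.

Suppose $|w|=k\ell$. For large $l$, the map $T^l\circ F^w\circ T^{-(k+l)}$ is a symmetry near $o$, by (A.3), and it sends $o$ into $D$. So $F^w$ is affine near $o$.

Now let $w$ be arbitrary. By (R), choose $u$ with $F^u(o)=o$ and $|wu|$ a multiple of $\ell$. If $|v|$ is a multiple of $\ell$, then near $o$,
$$F^w\circ F^v=\big[F^{wvu}\circ(F^{wu})^{-1}\big]\circ F^w.$$
By the previous paragraph, $F^v$ is affine near $o$ and the bracket is affine near $F^w(o)$. Taking $v=v_b$ and $v=w_0$ in Lemma A.3 shows that $F^w$ is affine near $o$.

It follows that $F^c=F^{cw}\circ(F^w)^{-1}$ is affine near $F^w(o)$, for all $c$ and $w$. The set $\{F_i^w(o_i):w\in C^k\}$ is an interval. By (F1), it contains any given point of $J_i$ once $k$ is large. Thus $F_i^c$ is locally affine on $J_i$, and hence affine on $I_i$:
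$$F_i^c(r)=u_i(c)+\beta_i(c)r.$$
The coefficients are continuous. Strict monotonicity and (F1) give $0<\beta_i(c)<1$. Iterating (2.1) yields (2.2).

**Step 6: Proportional discounting and linear aggregation.**

All the $g^b$ are now affine, so Lemma A.4 applies to $W$ on $B$. Fix $i<n$. Let $\kappa(w)$ be the product of $\beta_n(c)/\beta_i(c)$ over the entries $c$ of $w$. By (A.1),
$$\rho_i(b)=\rho_i(o)\,\kappa(v_b)/\kappa(v_o).$$
Since $v_b\in C^m$, the function $\rho_i$ is bounded above and away from zero on $B$.

Take $c,c'\in C$. Let $w$ be $w_0$ followed by $k$ copies of $c$, and define $w'$ likewise from $c'$. The symmetry $F^{w'}\circ(F^w)^{-1}$ sends $F^w(o)\in B$ to $F^{w'}(o)\in B$. It multiplies $\rho_i$ by $(\kappa(c')/\kappa(c))^k$. Since $k$ is arbitrary, $\kappa(c')=\kappa(c)$.

So the discount functions are proportional, and $\rho_i$ is constant on $B$. By Lemma A.4, $W$ has near $o$ the order of a linear function $L$ with positive coefficients. For large $k$, (A.2) shows that $W_{k\ell}$ has the order of $L\circ T^k$ on all of $K_S$. Undoing the sign changes and the relabelling of dates gives the representation $\sum_{i\in S}\lambda_iU_i$ in (b).

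If $\succeq$ is stationary, then $\sum_i\lambda_iU_i$ and $\sum_i\lambda_i\beta_i(c)U_i$ represent the same order. Since $K_S$ has interior, their coefficient vectors are proportional. Hence the $\beta_i(c)$ are equal. ∎

### A.5 Proof of Proposition 3.1

Apply Proposition A.1 to the stationary preference $\succeq_j$, for each $j\notin S^*$. It shows that the class of $j$ meets $S^*$. If all classes are singletons, then $S^*=\mathcal N$, and Lemma A.1 finishes the proof. ∎

The same argument gives a normal form in general. Use representations (2.2) for Uzawa individuals. Within each other class, use one representation and its negative. By Proposition A.1 and Lemma A.7,
$$U_{\mathcal N}=A\,U_{S^*}+\text{constant},\tag{A.4}$$
where the matrix $A$ has $A_{ji}=0$ unless $i$ and $j$ are in the same class.

### A.6 Proofs of Theorems 3.1 and 4.2 and the corollaries

For sufficiency, note that (4.1) satisfies
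$$L_t(cx)=\sum_{i\in E}\mu_i\delta_i^tu_i(c)+\beta(c)L_{t+1}(x).\tag{A.5}$$
This gives Axiom 4.1, and it gives stationarity when all $\delta_i=1$. Continuity and Axiom 3.1(a) are clear. If $E=\mathcal N$, then Axiom 3.1(b) holds, and minimal agreement makes $L_0$ nonconstant. The dictatorial cases are immediate.

For necessity, Axiom 3.1(a) implies the hypothesis of Proposition A.1. So some $\succeq^\tau$ is represented by $\lambda\cdot U_{S^*}$, with $\lambda$ supported in a set $\mathcal C$ of one of two kinds:

* a class of individuals who are not Uzawa;
* all Uzawa individuals whose discount functions are proportional to a given one, or equal to it if $\succeq$ is stationary.

In either case $\mathcal C$ is a union of classes.

We obtain the signs of the weights by linear duality, as in De Meyer and Mongin (1995). Since the individuals are stationary, $\succeq^\tau$ inherits each part of Axiom 3.1 from $\succeq$. Since $K_{S^*}$ has interior, part (a) gives
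$$Ad\ge0\ \Longrightarrow\ \lambda\cdot d\ge0\qquad(d\in\mathbb R^{S^*}).$$
By Farkas' lemma, $\lambda=A^\top\mu$ for some $\mu\ge0$. The block structure in (A.4) then shows that
$$\sum_{j\in\mathcal C}\mu_jU_j\ \text{ represents }\succeq^\tau,\qquad \sum_{j\notin\mathcal C}\mu_jU_j\ \text{ is constant}.\tag{A.6}$$

If $\mathcal C$ is of the first kind, the first sum is a positive multiple of some $U_j$. Then $j$ dictates from date $\tau$ on. Otherwise let $E=\{j\in\mathcal C:\mu_j>0\}$. After rescaling $\mu_j$ by $\delta_j^{-\tau}$, equation (A.5) gives (4.1) for all $t\ge\tau$. This proves Theorem 4.2. Under stationarity $\succeq^\tau$ is $\succeq$, which proves Theorem 3.1.

Under both parts of Axiom 3.1, the subspace $\{(Ad,-\lambda\cdot d):d\in\mathbb R^{S^*}\}$ meets the nonnegative orthant only at $0$. By Stiemke's lemma it is orthogonal to a strictly positive vector, so we can take every $\mu_j>0$. Minimal agreement and (A.6) then force $\mathcal C=\mathcal N$. Minimal agreement also excludes reverse preferences. Both corollaries follow. ∎

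### A.7 Proof of Theorem 4.1

Sufficiency was shown above. For necessity, let $V$ be a continuous representation of $\succeq$. Let $L$ be the function $L_0$ supplied by Theorem 4.2, or the dictator's utility. Then $L$ is nondecreasing, and $V$ and $L$ order $wX$ identically whenever $|w|\ge\tau$. We show that they order $X$ identically.

Both are functions of $U_{S^*}$, and as such they order each open set $F^w(\Omega)$, $|w|\ge\tau$, identically. Fix $\xi$ with $U_{S^*}(\xi)\in\Omega$, and fix $k\ge\tau$. On the box $C^k$, the functions
$$\bar V(w)=V(w\xi),\qquad \bar L(w)=L(w\xi)$$
therefore have the same order near each point.

The upper and lower contour sets of $\bar L$ are closed, and are star-shaped about the top and bottom corners respectively. A box is unicoherent: two closed connected sets covering it have connected intersection. Hence the level sets of $\bar L$ are connected, and $\bar V$ is constant on each of them.

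Every level set meets the diagonal joining the two corners. Along this diagonal both functions are nondecreasing, and they are constant on the same segments. Thus $\bar V$ and $\bar L$ order $C^k$ identically.

Letting $k\to\infty$, we find that $L(x)>L(y)$ implies $V(x)\ge V(y)$, and the same with $V$ and $L$ exchanged. Neither function is constant on a nonempty open set, by (F1) and the nontriviality of every $\succeq^t$. If $L(x)>L(y)$ and $V(x)=V(y)$, then $V$ would be constant on the nonempty open set $\{z:L(y)<L(z)<L(x)\}$. So $L(x)>L(y)$ implies $V(x)>V(y)$, and the converse follows in the same way. Hence $L$ represents $\succeq$, and in the utilitarian case (A.5) gives (4.1) at every date. ∎

## References

Alper, T. M. (1987). A classification of all order-preserving homeomorphism groups of the reals that satisfy finite uniqueness. *Journal of Mathematical Psychology* 31.

Bommier, A. and S. Zuber (2012). The Pareto principle of optimal inequality. *International Economic Review* 53.

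Chambers, C. P. and F. Echenique (2018). On multiple discount rates. *Econometrica* 86.

Debreu, G. (1954). Representation of a preference ordering by a numerical function. In *Decision Processes*. Wiley.

De Meyer, B. and P. Mongin (1995). A note on affine aggregation. *Economics Letters* 47.

Epstein, L. G. (1983). Stationary cardinal utility and optimal growth under uncertainty. *Journal of Economic Theory* 31.

Feng, T. and S. Ke (2018). Social discounting and intergenerational Pareto. *Econometrica* 86.

Ghys, É. (2001). Groups acting on the circle. *L'Enseignement Mathématique* 47.

Harsanyi, J. C. (1955). Cardinal welfare, individualistic ethics, and interpersonal comparisons of utility. *Journal of Political Economy* 63.

Hayashi, T. (2016). Consistent updating of social welfare functions. *Social Choice and Welfare* 46.

Hayashi, T. and M. Lombardi (2021). Social discount rate: spaces for agreement. *Economic Theory Bulletin* 9.

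Jackson, M. O. and L. Yariv (2015). Collective dynamic choice: the necessity of time inconsistency. *American Economic Journal: Microeconomics* 7(4).

Koopmans, T. C. (1960). Stationary ordinal utility and impatience. *Econometrica* 28.

Ma, W. (2026). Aggregation of time preferences and comparability of intergenerational utilities. arXiv preprint.

Millner, A. and G. Heal (2018). Time consistency and time invariance in collective intertemporal choice. *Journal of Economic Theory* 176.

Mu, X., L. Pomatto, P. Strack and O. Tamuz (2024). Monotone additive statistics. *Econometrica* 92.

Narens, L. (1981). On the scales of measurement. *Journal of Mathematical Psychology* 24.

Pitis, S. (2023). Consistent aggregation of objectives with diverse time preferences requires non-Markovian rewards. arXiv:2310.00435.

Tao, T. (2014). *Hilbert's Fifth Problem and Related Topics*. American Mathematical Society.

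Uzawa, H. (1968). Time preference, the consumption function, and optimum asset holdings. In *Value, Capital and Growth*. Edinburgh University Press.

Zuber, S. (2011). The aggregation of preferences: can we ignore the past? *Theory and Decision* 70.
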